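\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\st}{{\star}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Obar}{\overline{\Omega}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}

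\begin{document}

\title{A direct proof of the formality conjecture for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Budur and Zhang, conjectured by Kaledin and Lehn, that polystable sheaves on a complex projective K3 surface have formal derived endomorphism algebras. The proof exhibits a quasi-isomorphic subalgebra of the Dolbeault algebra whose quotient by the radical of the Serre pairing is the Ext algebra. Our tool is the Hodge decomposition, and no minimal model is used. The same proof covers polystable objects for every Bridgeland stability condition.
\end{abstract}

\maketitle

\section{Introduction}

Formality of a DG algebra means that a chain of quasi-isomorphisms of DG algebras joins it to its cohomology. For the derived endomorphisms of a coherent sheaf, this property shows that the Yoneda product alone gives the equations of the deformation space. Their study of singular moduli spaces led Kaledin and Lehn \cite{KL07} to the following statement:

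\begin{conjecture}\label{conj:KL}
If a sheaf $F$ on a projective K3 surface is polystable for a generic polarization, then $\RHom^\bullet(F,F)$ is a formal DG algebra.
\end{conjecture}

The purpose of this note is to give a simple proof of two known strengthenings of the conjecture:

\begin{theorem}\label{thm:sheaves}
Let $H$ be any ample line bundle on a projective K3 surface $X$. Then $\RHom^\bullet(F,F)$ is a formal DG algebra for every $H$-polystable coherent sheaf $F$ on $X$.
\end{theorem}

\begin{theorem}\label{thm:objects}
Let $\sigma$ be any Bridgeland stability condition on a projective K3 surface $X$. Then $\RHom^\bullet(F,F)$ is a formal DG algebra for every $\sigma$-polystable object $F\in D^b(\Coh(X))$.
\end{theorem}

Budur and Zhang \cite{BZ19} proved Theorem \ref{thm:sheaves}, as well as Theorem \ref{thm:objects} for generic $\sigma$ in the distinguished component. They use Fourier--Mukai transforms \cite{Yos09} and the uniqueness of DG enhancements \cite{LO10} to reach the cases settled in \cite{KL07,Zha12}. Those cases rest on twistor families and on Kaledin's theorem on formality in families \cite{Kal07}.

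Two other routes have been found since. Bandiera, Manetti and Meazzini \cite{BMM21} proved the formality of the underlying DG Lie algebra by a computation with $L_\infty$ minimal models. Their criterion was applied to complexes, without genericity, in \cite{AS23,CPZ24}. Manetti \cite{Man26} recently deduced associative formality from their result by the invariant theory of matrices. Davison \cite{Dav21} proved a formality theorem for left $2$-Calabi--Yau categories, which contains both theorems above. There the work lies in obtaining an $A_\infty$ minimal model that is at once cyclic and strictly unital.

We prove the following statement directly, with no minimal model and no induction. Both theorems follow from it by Schur's lemma.

\begin{proposition}\label{prop:main}
Let $X$ be a smooth projective surface with trivial canonical bundle, and let
\begin{equation}\label{eqn:sum}
F=F_1^{\oplus n_1}\oplus\cdots\oplus F_k^{\oplus n_k}
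\end{equation}
be an object of $D^b(\Coh(X))$. Suppose that
\begin{itemize}
\item[(i)] $\Hom(F_i,F_i)=\CC$ for all $i$, and $\Hom(F_i,F_j)=0$ for $i\neq j$;
\item[(ii)] $\Ext^n(F,F)=0$ for $n<0$.
\end{itemize}
Then $\RHom^\bullet(F,F)$ is a formal DG algebra.
\end{proposition}

Here is the argument in outline. Let $A$ be the Dolbeault algebra of a resolution of $F$ by Hermitian vector bundles, chosen summand by summand, so that $A^0$ contains $S=\prod_i\Mat_{n_i}(\CC)$. Let $W\subset A^1$ be the space of coclosed elements. The required quasi-isomorphisms are
\begin{equation}\label{eqn:roof}
A\ \hookleftarrow\ B=S\oplus W\oplus A^{\geq 2}\ \twoheadrightarrow\ B/N\cong\Ext^\bullet(F,F),
\end{equation}
where $N$ is the radical of the Serre pairing on $B$. To identify $B/N$, we show that every element of $B$ is a cocycle modulo $N$. In degree $2$ this is Serre duality. In degree $1$ it holds because the Hodge star turns the Serre pairing of a coclosed and a coexact element into the inner product of a coclosed and an exact one, which is zero. The other degrees are trivial.

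The ingredients have precedents. The Dolbeault model with its trace, and a truncation of the shape of $B$, appear in \cite[\S 5 and Lemma 4.1]{BMM21}. There the complement of the cocycles is made orthogonal to the cohomology but need not be isotropic, and higher brackets remain to be removed. Resolutions adapted to \eqref{eqn:sum} are used in \cite{AS23}. Polishchuk \cite{Pol01} used the compatibility of Hodge theory with the Serre pairing to construct cyclic $A_\infty$-structures; see also \cite{Gar23}. Passing to a subalgebra and dividing by the radical is the method of Fiorenza, Kawai, L\^e and Schwachh\"ofer \cite[Corollary 2.9 and \S 3]{FKLS19} for commutative Poincar\'e DG algebras. For the de Rham algebra of a compact Riemann surface, the analogue of \eqref{eqn:roof} is the $d^c$-diagram of \cite{DGMS75}. Our contribution is the observation that for the subalgebra $B$ above, the quotient by the radical is already the cohomology.

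We work over $\CC$, and DG algebras are associative and unital. Proposition \ref{prop:main} is proved in \S\ref{sec:hodge}, and the two theorems are deduced in \S\ref{sec:K3}.

\section{Formality via the Hodge Star}\label{sec:hodge}

\subsection{Generalities on Dolbeault algebras}\label{sec:general}

The material in this subsection is standard. We include proofs in order to treat complexes of bundles and to fix the signs. Let $X$ be a smooth projective surface with a nowhere vanishing holomorphic $2$-form $\Omega$. Any $F\in D^b(\Coh(X))$ is isomorphic to a bounded complex $(E,\delta)$ of vector bundles \cite[Proposition 3.26]{Huy06}.

\begin{definition}
The \emph{Dolbeault algebra} $A$ of $E$ consists of the smooth forms of type $(0,\bullet)$ with values in the graded endomorphism bundle of $E$:
\[
A^n=\bigoplus_{p+q=n}A^{0,q}\bigl(X,\mathcal{E}nd^{\,p}(E)\bigr).
\]
Viewing $\delta$ as an element of $A^1$, its product and differential are
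\[
(\alpha\otimes f)(\beta\otimes g)=(-1)^{|f||\beta|}(\alpha\wedge\beta)\otimes fg,
\qquad
da=\dbar a+\delta a-(-1)^{|a|}a\delta .
\]
\end{definition}

As usual, $\RHom^\bullet(F,F)$ denotes the DG algebra $\End^\bullet(I)$ of a bounded below injective resolution $I$ of $F$, taken up to quasi-isomorphism.

\begin{lemma}\label{lem:model}
The DG algebra $A$ represents $\RHom^\bullet(F,F)$.
\end{lemma}

\begin{proof}
Let $J$ be a bounded below injective resolution of $F^{\an}$ on $X^{\an}$. Let $R$ be either $\End^\bullet(I)$ acting on $M=I^{\an}$, or $A$ acting on the Dolbeault resolution $M$ of $E^{\an}$. It suffices to show that in both cases $R$ is quasi-isomorphic to $\End^\bullet(J)$. Composition with a quasi-isomorphism $f\colon M\to J$ gives maps
\[
R\longrightarrow\Hom^\bullet(M,J)\longleftarrow\End^\bullet(J).
\]
The first is a quasi-isomorphism by GAGA, respectively by Dolbeault's theorem. The second is one because $J$ is a bounded below complex of injectives. Form the triangular DG algebra $R\oplus\End^\bullet(J)\oplus\Hom^\bullet(M,J)[-1]$, with
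\begin{align*}
(r,g,m)(r',g',m')&=(rr',\,gg',\,mr'+(-1)^{|g|}gm'),\\
d(r,g,m)&=(dr,\,dg,\,fr-gf-dm).
\end{align*}
It surjects onto $R$ and onto $\End^\bullet(J)$. The kernels are shifted cones of the two maps above, so they are acyclic.
\end{proof}

The supertrace of an endomorphism $f$ of $E$ is $\sum_i(-1)^i\tr(f|_{E^i})$ if $f$ has degree $0$, and is zero in other degrees. It extends to a map $\str\colon A\to A^{0,\bullet}(X)$ which commutes with $\dbar$ and kills graded commutators. Put
\[
\tau(a)=\int_X\Omega\wedge\str(a)\qquad(a\in A^2),
\]
and let $\tau$ be zero in all other degrees. These two properties of $\str$ and Stokes' theorem give
\begin{equation}\label{eqn:trace}
\tau(ab)=(-1)^{|a||b|}\tau(ba),\qquad \tau(da)=0 .
\end{equation}
We call $\tau(ab)$ the \emph{Serre pairing} of $a$ and $b$. By \eqref{eqn:trace} it descends to $H^\bullet(A)$.

Choose Hermitian metrics on the bundles $E^i$, and take the orthogonal sum metric on $E$. Choose also a Hermitian metric on $X$, rescaled by a positive function so that $\Obar$ has length $1$ everywhere. It need not be K\"ahler. We obtain a pointwise Hermitian product $\langle a,b\rangle$ on each $A^n$, linear in $a$. Since $\Omega\wedge\Obar$ is a positive volume form,
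\[
(a,b)=\int_X\langle a,b\rangle\,\Omega\wedge\Obar
\]
is an inner product. Let $d^*$ be the formal adjoint of $d$, and put $\cH^n=A^n\cap\ker d\cap\ker d^*$. The operators $d$ and $\dbar$ differ by a term of order zero, so $(A,d)$ is an elliptic complex. The Hodge theorem for elliptic complexes on a compact manifold therefore applies:

\begin{theorem}[{\cite[Chapter IV, Theorem 5.2]{Wel08}}]\label{thm:hodge}
The space $\cH^n$ is finite dimensional and maps isomorphically onto $H^n(A)$. There is an orthogonal decomposition
\[
A^n=dA^{n-1}\oplus\cH^n\oplus d^*A^{n+1}.
\]
\end{theorem}

The Hodge star relates the inner product to the Serre pairing.

\begin{lemma}\label{lem:star}
There are conjugate-linear maps $\st\colon A^n\to A^{2-n}$ such that, for all $a,b\in A^n$,
\[
\tau(a\cdot\st b)=(a,b),\qquad \st\st b=(-1)^nb,\qquad d^*b=-\st d\st b .
\]
\end{lemma}

\begin{proof}
At a point $x\in X$, choose an orthonormal basis $\theta_1,\theta_2$ of the $(0,1)$-covectors with $\theta_1\wedge\theta_2=\Obar$. Choose a homogeneous orthonormal basis of $E_x$, with matrix units $e_{ij}$. The elements $u=\theta_P\otimes e_{ij}$, for $P\subset\{1,2\}$, form an orthonormal basis of $\Lambda^{0,\bullet}_x\otimes\End(E_x)$.

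If $u$ has degree $n$, then the only basis element $v$ of degree $2-n$ with $\str(uv)\neq0$ is $u'=\theta_{P^c}\otimes e_{ji}$, and $\str(uu')=\varepsilon(u)\Obar$ with $\varepsilon(u)=\pm1$. This pointwise pairing is thus perfect. Hence the condition
\[
\str(a\cdot\st b)=\langle a,b\rangle\,\Obar\qquad\text{for all $a,b$ of degree $n$}
\]
defines a smooth conjugate-linear bundle map $\st$, and $\st u=\varepsilon(u)u'$. Multiplying by $\Omega$ and integrating gives the first identity. The second follows from $u''=u$ and $\varepsilon(u')=(-1)^n\varepsilon(u)$, which holds because $\str$ kills graded commutators.

Finally, let $c\in A^{n-1}$. The element $d\st b$ has degree $3-n$, so \eqref{eqn:trace} and the first two identities give
\[
(dc,b)=\tau(dc\cdot\st b)=(-1)^n\tau(c\cdot d\st b)=-\tau(c\cdot\st\st d\st b)=-(c,\st d\st b).\qedhere
\]
\end{proof}

\begin{corollary}[Serre duality]\label{cor:serre}
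The Serre pairing $H^n(A)\times H^{2-n}(A)\to\CC$ is perfect for every $n$.
\end{corollary}

\begin{proof}
Let $0\neq h\in\cH^n$. Then $\st h$ is closed because $d^*h=0$, and $\tau(h\cdot\st h)=(h,h)>0$. The pairing is graded symmetric and the spaces are finite dimensional, so this suffices.
\end{proof}

\subsection{Construction of the quasi-isomorphisms}\label{sec:roof}

We now construct the two arrows of \eqref{eqn:roof}.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Represent each $F_i$ by a bounded complex $E_i$ of vector bundles, and choose Hermitian metrics on its terms. Give $E=\bigoplus_iE_i^{\oplus n_i}$ the orthogonal sum metric, and let $A$ be its Dolbeault algebra. By Lemma \ref{lem:model} we must show that $A$ is formal.

The constant matrices form a subalgebra
\[
S=\prod_i\Mat_{n_i}(\CC)\subset A^0 .
\]
It consists of cocycles and is closed under the pointwise adjoint $s\mapsto s^\dagger$. By (i), it maps isomorphically onto $H^0(A)=\Hom(F,F)$. Put
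\[
W=\cH^1\oplus d^*A^2,\qquad B=S\oplus W\oplus A^2\oplus A^3\oplus\cdots .
\]
By Theorem \ref{thm:hodge}, $A^1=dA^0\oplus W$, and $W$ is the orthogonal complement of $dA^0$ for the inner product.

\smallskip
\emph{Step 1: $B$ is a DG subalgebra, and $B\hookrightarrow A$ is a quasi-isomorphism.}
For $s\in S$, $w\in W$ and $a\in A^0$ we have
\[
(sw,da)=(w,d(s^\dagger a))=0,\qquad (ws,da)=(w,d(as^\dagger))=0 .
\]
So $sw$ and $ws$ lie in $W$. Since $dS=0$, it follows that $B$ is a DG subalgebra. The inclusion is bijective on cohomology in negative degrees by (ii), in degree $0$ by the choice of $S$, and in positive degrees because $A^1=dA^0\oplus W$. In particular, the Serre pairing on $H^\bullet(B)$ is perfect, by Corollary \ref{cor:serre}.

\smallskip
Let $Z\subset B$ be the subalgebra of cocycles, and let
\[
N=\{\,b\in B\mid\tau(ab)=0\text{ for all }a\in B\,\}
\]
be the radical of the Serre pairing on $B$. It is a graded two-sided ideal of $B$, by associativity and \eqref{eqn:trace}.

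\smallskip
\emph{Step 2: $B=Z+N$.}
In degree $0$ we have $S\subset Z$. In degrees $n\geq3$ we have $B^n\subset N$, since $B^{2-n}=0$.

Let $b\in B^2$. The linear form $s\mapsto\tau(sb)$ on $S=H^0(B)$ equals $s\mapsto\tau(sz)$ for some $z\in Z^2$, because the pairing on $H^\bullet(B)$ is perfect. Then $b-z\in N$.

In degree $1$ we have $\cH^1\subset Z$. Moreover $d^*A^2\subset N$. Indeed, for $w\in W$ and $c\in A^2$, Lemma \ref{lem:star} gives
\[
\tau(w\cdot d^*c)=-\tau(w\cdot\st d\st c)=-(w,d\st c)=0,
\]
since $W$ is orthogonal to $dA^0$.

\smallskip
\emph{Step 3: $B/N\cong H^\bullet(B)$.}
By Step 2, a cocycle of $B$ lies in $N$ if and only if it pairs to zero with all of $Z$. The pairing on $H^\bullet(B)$ is perfect, so this happens if and only if the cocycle lies in $dB$. Thus $Z\cap N=dB$, and we get isomorphisms of graded algebras
\[
B/N=(Z+N)/N\cong Z/(Z\cap N)=H^\bullet(B).
\]
The resulting algebra homomorphism $B\to H^\bullet(B)$ kills $dB$ and sends every cocycle to its class. It is therefore a quasi-isomorphism of DG algebras, where the target has zero differential. Together with Step 1, this proves that $A$ is formal.
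\end{proof}

\begin{remark}
The map $B\to H^\bullet(B)$ is the harmonic projection in degree $1$, but in degree $2$ it is defined by pairing with $S$. The distinction matters because $S$ need not consist of harmonic elements. In fact $(d(\delta^\dagger),1)=2(\delta,\delta)$, so the unit of $A$ is not harmonic unless $\delta=0$.
\end{remark}

\section{Formality on K3 Surfaces}\label{sec:K3}

Let $X$ be a projective K3 surface. Its canonical bundle is trivial, so only conditions (i) and (ii) of Proposition \ref{prop:main} remain to be checked.

\subsection{Formality for polystable sheaves}

A coherent sheaf $F$, with support of any dimension, is \emph{$H$-polystable} if it has a decomposition \eqref{eqn:sum} in which the $F_i$ are pairwise non-isomorphic Gieseker $H$-stable sheaves with the same reduced Hilbert polynomial.

\begin{proof}[Proof of Theorem \ref{thm:sheaves}]
A non-zero morphism between stable sheaves with the same reduced Hilbert polynomial is an isomorphism \cite[Proposition 1.2.7]{HL10}. Hence $\Hom(F_i,F_j)=0$ for $i\neq j$. Also $\Hom(F_i,F_i)$ is a finite dimensional division algebra over $\CC$, so it equals $\CC$. This is (i). Condition (ii) holds for every sheaf, and Proposition \ref{prop:main} applies.
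\end{proof}

\subsection{Formality for polystable complexes}

Let $\cP(\phi)$ be the category of $\sigma$-semistable objects of phase $\phi$, together with the zero object. By \cite[Definition 1.1]{Bri07}, we have $\cP(\phi)[1]=\cP(\phi+1)$, and $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$. The category $\cP(\phi)$ is abelian \cite[Lemma 5.2]{Bri07}, and its simple objects are by definition the $\sigma$-stable objects of phase $\phi$. An object $F$ is \emph{$\sigma$-polystable} if it has a decomposition \eqref{eqn:sum} in which the $F_i$ are pairwise non-isomorphic $\sigma$-stable objects of a common phase $\phi$.

\begin{proof}[Proof of Theorem \ref{thm:objects}]
Schur's lemma in $\cP(\phi)$ gives (i), as above. For $n<0$, the object $F[n]$ is semistable of phase $\phi+n<\phi$, so $\Hom(F,F[n])=0$. This is (ii), and Proposition \ref{prop:main} applies.
\end{proof}

\end{document}
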